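\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remark1}{Remark 1}
\newtheorem*{remark2}{Remark 2}
\newtheorem*{remark3}{Remark 3}

\numberwithin{equation}{section}

\begin{document}

\title[Sharp heat smoothing estimates]{Sharp heat smoothing estimates for $L^q$-valued functions on the Hamming cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
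We determine the optimal rate in the heat smoothing problem of Mendel and Naor for the spaces $L^p(\{-1,1\}^n;L^q)$ with $2\le p<q<\infty$. For functions whose Walsh spectrum lies on the levels $k$ and above, the best dimension-free constant $B$ in the inequality $\|\Delta f\|\ge B\|f\|$ is of order $k/\log^2k$, and the optimal decay exponent of $e^{-t\Delta}$ is of order $kt/\log^2(e+1/t)$. In particular, the linear rate fails in $L^2(L^q)$ for every $2<q<\infty$. The estimates hold for all $2$-convex Banach lattices of finite cotype, and the matching examples exist in every Banach space of cotype index larger than $p$. For $L^2(\ell^q_N)$ we also find the exact dependence on $N$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega_n=\{-1,1\}^n$ carry the uniform probability measure and let $X$ be a Banach space. Every $f\colon\Omega_n\to X$ has a Walsh expansion $f=\sum_S\hat f(S)W_S$, where $W_S(x)=\prod_{j\in S}x_j$. The Laplacian and the heat semigroup of the cube are given by
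$$\Delta f=\sum_S|S|\,\hat f(S)W_S,\qquad P_tf=\sum_Se^{-t|S|}\hat f(S)W_S.$$
We say that $f$ is in the $k$-th \emph{tail space} if $\hat f(S)=0$ for $|S|<k$. When $X$ is a Hilbert space, such an $f$ satisfies $\|\Delta f\|\ge k\|f\|$ and $\|P_tf\|\le e^{-kt}\|f\|$ in $L^2(\Omega_n;X)$. This article is about what remains of these two inequalities, uniformly in $n$, when orthogonality is not available. Accordingly we set
\begin{equation}\label{eq:BH}
B_{p,X}(k)=\inf\frac{\|\Delta f\|_{L^p(\Omega_n;X)}}{\|f\|_{L^p(\Omega_n;X)}},\qquad
H_{p,X}(k,t)=\sup\frac{\|P_tf\|_{L^p(\Omega_n;X)}}{\|f\|_{L^p(\Omega_n;X)}},
\end{equation}
where both extrema are taken over all $n$ and all non-zero $f$ in the $k$-th tail space.

These quantities were studied by Mendel and Naor \cite{MN} in their construction of super-expanders. They proved that if $X$ is $K$-convex and $1<p<\infty$, then
\begin{equation}\label{eq:MN}
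B_{p,X}(k)\ge ck^{1/A},\qquad H_{p,X}(k,t)\le C\exp\big(-ck\min(t,t^A)\big)
\end{equation}
for some $A=A(p,X)\ge1$. They asked whether one can take $A=1$, and this became known as the heat smoothing problem. Other proofs of \eqref{eq:MN} were found by Eskenazis and Ivanisvili \cite{EI} and by Volberg \cite{Vol}. In all of them $A$ is governed by the angle of the sector in which $P_z$ is bounded and holomorphic.

Most of the later work concerns scalar functions, for which the problem goes back to an estimate of Meyer \cite{Mey} in Gauss space. Heilman, Mossel, and Oleszkiewicz \cite{HMO} obtained the linear rate for $k=1$ and for functions with values in $\{-1,0,1\}$. On the Gaussian line the linear lower bound for the generator holds in every $L^p$, $1<p<\infty$, see \cite{EI2}. Very recently Heilman and Ivanisvili \cite{HI} showed that on the cube the linear rate is false for $1<p<2$. For $2<p<\infty$, Cortooms \cite{Cor} proved the scalar estimate with $k/\log^2k$ in place of $k$.

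By Fubini's theorem the last result also covers $X=L^p$. It does not cover $X=L^q$ with $q\ne p$, and it does not say whether a logarithm is ever needed. In the basic example of $L^2(\Omega_n;L^q)$ with $q>2$, the bounds we are aware of leave the whole gap between $k^{1/A}$ and $k$.

Our purpose is to close this gap. We prove that for $2\le p<q<\infty$ and every infinite-dimensional space $L^q$,
\begin{equation}\label{eq:main}
B_{p,L^q}(k)\approx\frac{k}{\log^2(e+k)},\qquad
1+\log\frac1{H_{p,L^q}(k,t)}\approx1+\frac{kt}{\log^2(e+1/t)},
\end{equation}
with constants depending only on $p$ and $q$. Thus in this range the question of Mendel and Naor has a negative answer, and the loss is exactly a squared logarithm.

The positive half of \eqref{eq:main} is proved in Section \ref{sec:gen}, for all $2$-convex Banach lattices of finite cotype and all $2\le p<\infty$. It comes from Theorem \ref{thm:gen}, which compares the decay of $\|P_tf\|$ at two different times and makes no assumption on the spectrum of $f$. The proof uses a square function depending on two time parameters. In one parameter the semigroup acts diagonally on a Hilbert space, which gives log-convexity. In the other we use only positivity, and we pay with the Dirichlet energy of a density built from a norming functional. Corollaries \ref{cor:tail} and \ref{cor:fin} contain the consequences for tail spaces.

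In Section \ref{sec:ex} we construct the matching examples, see Theorem \ref{thm:ex}. The idea is that $N$ independent copies of a function of one Gaussian variable, measured in $L^p(\ell^q_N)$, reproduce the norm of $L^p+L^q$. Near the point $\sqrt{2\log N}$ the dual norm forces exponential decay in both directions, up to a common exponential factor. A logarithmic integral shows that a polynomial needs a large degree in order to decay in this way. The two halves are put together in Corollary \ref{cor:sharp}, which also gives
$$B_{2,\ell^q_N}(k)\approx\frac{k}{\log^2(e+\min(k,\log N))},\qquad 2<q<\infty.$$

The examples need $p<q$. For $2\le q\le p$ and $p>2$, and in particular for scalar functions, we do not decide whether the logarithm can be removed.

\section{Preliminaries}\label{sec:prem}

All Banach spaces are real. The letter $k$ denotes a positive integer, $r'$ is the exponent conjugate to $r$, and
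$$\La(x)=\log(e+x),\qquad x\ge0.$$
We write $\E$ for the mean over $\Omega_n$ and $\mT_k(X)$ for the $k$-th tail space of $X$-valued functions. If $\sigma_j$ is the operator which flips the $j$-th coordinate, then $\Delta=\frac12\sum_j(I-\sigma_j)$. The operator $P_t$ is an average of the translations $f\mapsto f(y\,\cdot)$, $y\in\Omega_n$, and for $t>0$ all the weights in this average are positive. In particular $P_t$ is a contraction on $L^p(\Omega_n;X)$. For $f\in\mT_k(X)$ we have $f=\int_0^\infty P_t\Delta f\,dt$, whence
\begin{equation}\label{eq:BfromH}
B_{p,X}(k)^{-1}\le\int_0^\infty H_{p,X}(k,t)\,dt.
\end{equation}

A Banach lattice $X$ is called $r$-convex if $\|(\sum|x_i|^r)^{1/r}\|\le M(\sum\|x_i\|^r)^{1/r}$ for all finite families in $X$. It is called $s$-concave if $(\sum\|x_i\|^s)^{1/s}\le M\|(\sum|x_i|^s)^{1/s}\|$. We use the following standard facts from \cite[Sections 1.d and 1.f]{LT}. A lattice has finite cotype if and only if it is $s$-concave for some $s<\infty$. An $s$-concave lattice is concave with the same constant for every larger exponent, and its dual is $s'$-convex with the same constant. A lattice which is $2$-convex and $s$-concave, $2\le s<\infty$, has an equivalent lattice norm for which
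\begin{equation}\tag{CC}\label{CC}
\Big\|\Big(\sum|x_i|^2\Big)^{1/2}\Big\|\le\Big(\sum\|x_i\|^2\Big)^{1/2},\qquad
\Big(\sum\|x_i\|^s\Big)^{1/s}\le\Big\|\Big(\sum|x_i|^s\Big)^{1/s}\Big\|.
\end{equation}
The space $L^q$ satisfies \eqref{CC} whenever $2\le q\le s$.

A lattice satisfying \eqref{CC} is order continuous. By \cite[Theorem 1.b.14]{LT}, the closed ideal generated by finitely many of its elements is order isometric to a K\"othe function space on a probability space $(Z,\mu)$, and every bounded functional on it is given by integration against a function. A function on the cube takes finitely many values, so we may always assume that $X$ itself has this form.

The cotype index $q_X$ of a Banach space is the infimum of those $q\in[2,\infty]$ for which $X$ has cotype $q$. The Maurey--Pisier theorem \cite{MP} says that an infinite-dimensional $X$ contains $(1+\varepsilon)$-isomorphic copies of $\ell^{q_X}_N$ for all $N$ and all $\varepsilon>0$. An infinite-dimensional $L^q$ with $q\ge2$ has cotype index $q$.

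By $\gamma$ we denote the standard Gaussian measure on $\R$, by $\gamma_N$ its $N$-th power, and by $\mL=\sum_i(-\partial_i^2+x_i\partial_i)$ the Ornstein--Uhlenbeck operator. The monic Hermite polynomials are defined by $\He_0=1$, $\He_1=x$, and $\He_{m+1}=x\He_m-m\He_{m-1}$. They satisfy $\mL\He_m=m\He_m$, and their span is dense in $L^p(\gamma)$ for $p<\infty$.

Unnumbered constants $c,C>0$ may change from line to line. We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ when $a\lesssim b\lesssim a$. The constants never depend on $n$, $k$, $t$, or $N$.

\section{General estimates for lattice-valued functions}\label{sec:gen}

In this section $\|\cdot\|$ is the norm of $L^p(\Omega_n;X)$. For $f\ne0$ we measure the decay of $P_tf$ by
$$d_f(t)=\log\frac{\|f\|}{\|P_tf\|},\qquad t\ge0.$$
This function is finite, non-negative, and non-decreasing. In the Hilbert space case it is concave, so that $d_f(T)/T\le d_f(t)/t$ for $t\le T$. The main theorem of the section is a substitute for this inequality.

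\begin{thm}\label{thm:gen}
Let $2\le p\le s<\infty$ and let $X$ be a Banach lattice satisfying \eqref{CC}. Then, for every non-zero $f\colon\Omega_n\to X$ and all $0<t\le T$,
$$\frac{d_f(T)}{T}\le C_s\,\La(T/t)^2\,\frac{d_f(t)}{t},$$
where $C_s$ depends only on $s$.
\end{thm}

We postpone the proof and first derive the estimates for tail spaces.

\begin{cor}\label{cor:tail}
Let $X$ be a $2$-convex Banach lattice of finite cotype and let $2\le p<\infty$. There are constants $c,C>0$, depending only on $p$ and $X$, such that for all $k\ge1$ and $t>0$,
$$H_{p,X}(k,t)\le C\exp\Big(-\frac{c\,kt}{\La(1/t)^2}\Big),\qquad B_{p,X}(k)\ge\frac{c\,k}{\La(k)^2}.$$
If $X$ satisfies \eqref{CC} for some $s<\infty$, then one can take $C=1$.
\end{cor}

\begin{proof}
After renorming we may assume \eqref{CC} with some $s\ge p$. Put $T=1+\frac12\log(s-1)$. Bonami's theorem \cite{Bon} says that $P_{T-1}$ is a contraction from $L^2(\Omega_n)$ to $L^s(\Omega_n)$. Hence every $f\in\mT_k(X)$ satisfies $(\E|P_Tf|^s)^{1/s}\le e^{-k}(\E|f|^2)^{1/2}$ almost everywhere on $Z$. By \eqref{CC} and $2\le p\le s$,
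$$\|P_Tf\|\le\big\|(\E|P_Tf|^s)^{1/s}\big\|_X\le e^{-k}\big\|(\E|f|^2)^{1/2}\big\|_X\le e^{-k}\|f\|.$$
Thus $d_f(T)\ge k$. For $t\le T$, Theorem \ref{thm:gen} gives $d_f(t)\gtrsim kt/\La(1/t)^2$. For $t>T$ we iterate the last display and get $d_f(t)\ge k\lfloor t/T\rfloor\gtrsim kt$. This proves the first estimate. The second follows from \eqref{eq:BfromH}, because $H_{p,X}\le1$ and $\La(1/t)\le\La(k)$ for $t\ge1/k$.
\end{proof}

\begin{remark}
For $X=\R$ a bound with the rate $k/\log^2k$ is due to Cortooms \cite{Cor}. We know that work only through its statement in \cite{HI}, and we claim no novelty in the scalar case.
\end{remark}

\begin{cor}\label{cor:fin}
Let $2\le q<\infty$. Then $B_{2,\ell^q_N}(k)\ge c_q\,k/\La(\min(k,\log N))^2$ for all $k,N\ge1$.
\end{cor}

\begin{proof}
Corollary \ref{cor:tail} for $X=\ell^q$ gives the bound with $\La(k)$, so it remains to get the one with $\La(\log N)$. Let $0\neq f\in\mT_k(\ell^q_N)$ and $T=(2+\log N)/k$. Comparing $\ell^q_N$ with $\ell^2_N$ we see that $\|P_tf\|\le\sqrt N e^{-kt}\|f\|$. Therefore $d_f(t)\ge kt/2$ for $t\ge T$. For $1/k\le t\le T$, Theorem \ref{thm:gen} yields $d_f(t)\gtrsim kt/\La(\log N)^2$. We conclude by \eqref{eq:BfromH}.
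\end{proof}

The proof of Theorem \ref{thm:gen} rests on three lemmas. Until the end of the section $p$, $s$, and $X$ are as in that theorem. We regard $E=L^p(\Omega_n;X)$ and its dual $E^*$ as lattices of functions on $\Omega_n\times Z$, and $\langle h,w\rangle$ denotes the integral of $hw$ over $\Omega_n\times Z$. Since $2\le p\le s$, Minkowski's inequality shows that $E$ satisfies \eqref{CC}. Hence $E^*$ is $s'$-convex with constant one.

The first lemma concerns the square function
\begin{equation}\label{eq:G}
G(\tau,a)=\big(P_{\tau-a}|P_af|^2\big)^{1/2},\qquad 0\le a<\tau.
\end{equation}
Translations are isometries of $E$, so the $2$-convexity of $E$ gives
\begin{equation}\label{eq:Gnorm}
\|G(\tau,a)\|\le\|P_af\|.
\end{equation}
Formula \eqref{eq:expand} below is a discrete form of the expansion in iterated gradients, cf.\ \cite{Led}. We use it in the spirit of Poon's parabolic frequency function \cite{Poon}.

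\begin{lem}\label{lem:conv}
For $0<2a<\tau$ there is a number $\theta$ with $\frac{\tau-2a}{2\tau}\le\theta<1$ such that, pointwise on $\Omega_n\times Z$,
$$G(\tau,a)\le G(\tau,0)^{1-\theta}\,G(\tau,2a)^{\theta}.$$
\end{lem}

\begin{proof}
We may assume that $f$ is scalar. Define $\partial_S$ by $\partial_SW_A=W_{A\setminus S}$ if $S\subseteq A$, and $\partial_SW_A=0$ otherwise. For $u>0$ and a scalar function $h$ we have
$$P_u|h|^2=\sum_S(1-e^{-2u})^{|S|}\,|P_u\partial_Sh|^2.$$
Indeed, $P_u|h|^2(x)$ is the mean of $|h(y)|^2$, where the $y_j$ are independent signs with means $e^{-u}x_j$ and variances $1-e^{-2u}$. The Taylor expansion of the multilinear polynomial $h$ at the point $e^{-u}x$ reads $h(y)=\sum_SP_u\partial_Sh(x)\prod_{j\in S}(y_j-e^{-u}x_j)$, and its terms are orthogonal.

Taking $h=P_af$ and $u=\tau-a$, and using $\partial_SP_a=e^{-a|S|}P_a\partial_S$, we obtain
\begin{equation}\label{eq:expand}
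G(\tau,a)^2=\sum_S(e^{-2a}-e^{-2\tau})^{|S|}\,|P_\tau\partial_Sf|^2,\qquad 0\le a<\tau.
\end{equation}
For fixed $\tau$ this has the form $\sum_Sb_Se^{-|S|\lambda(a)}$, where the coefficients $b_S\ge0$ do not depend on $a$, and
$$\lambda(a)=\log\frac{1-e^{-2\tau}}{e^{-2a}-e^{-2\tau}}.$$
Since $\lambda(0)=0$, H\"older's inequality gives the assertion with $\theta=\lambda(a)/\lambda(2a)$. The derivative $\lambda'(a)=2/(1-e^{-2(\tau-a)})$ is positive and increasing. Thus $\theta<1$ and
$$\theta\ge\frac{a\lambda'(0)}{2a\lambda'(2a)}=\frac{1-e^{-2(\tau-2a)}}{2(1-e^{-2\tau})}\ge\frac{\tau-2a}{2\tau},$$
where the last step uses the concavity of $u\mapsto1-e^{-2u}$.
\end{proof}

The second lemma controls the dependence on $\tau$. It is the easy half of the Donsker--Varadhan formula for a Dirichlet form \cite{DV}.

\begin{lem}\label{lem:DV}
Let $\psi\ge0$ and $F>0$ be scalar functions on $\Omega_n$. Then
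$$\E[\psi^2\log P_uF]\ge\E[\psi^2\log F]-u\,\E[\psi\,\Delta\psi],\qquad u\ge0.$$
\end{lem}

\begin{proof}
Put $F_u=P_uF$. The invariance of $\E$ under $\sigma_j$ gives
$$\E\Big[\psi^2\frac{\sigma_jF_u}{F_u}\Big]=\frac12\,\E\Big[\psi^2\frac{\sigma_jF_u}{F_u}+(\sigma_j\psi)^2\frac{F_u}{\sigma_jF_u}\Big]\ge\E[\psi\,\sigma_j\psi].$$
Consequently,
$$\frac{d}{du}\E[\psi^2\log F_u]=\frac12\sum_j\E\Big[\psi^2\Big(\frac{\sigma_jF_u}{F_u}-1\Big)\Big]\ge-\E[\psi\,\Delta\psi],$$
and it remains to integrate in $u$.
\end{proof}

The third lemma supplies a function $\psi$ of small energy.

\begin{lem}\label{lem:energy}
Let $h\in E$ and $w\in E^*$ be non-negative, with $\|h\|=\|w\|_{E^*}=\langle h,w\rangle=1$. Then $\psi=\sqrt{hw}$ satisfies
$$\langle\Delta\psi,\psi\rangle\le C_s\,\langle\Delta h,w\rangle.$$
\end{lem}

\begin{proof}
For each $r>1$ there is $\kappa_r>0$ such that
\begin{equation}\label{eq:means}
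\Big(\frac{a^r+b^r}2\Big)^{1/r}-\frac{a+b}2\ge\kappa_r\,(\sqrt a-\sqrt b)^2,\qquad a,b\ge0.
\end{equation}
To see this, use symmetry and homogeneity to assume $a=1$ and $0\le b<1$. The quotient of the left-hand side by $(1-\sqrt b)^2$ is continuous and positive on $[0,1)$, and it tends to $(r-1)/2$ as $b\to1$.

Fix $j$ and put $\tilde h=\sigma_jh$, $\tilde w=\sigma_jw$, and $\delta_j=1-\langle\tilde h,w\rangle=1-\langle h,\tilde w\rangle$. By $2$-convexity, $((h^2+\tilde h^2)/2)^{1/2}$ lies in the unit ball of $E$. Integrating \eqref{eq:means} with $r=2$ against $w$ we therefore get
$$\kappa_2\,\big\langle(h^{1/2}-\tilde h^{1/2})^2,w\big\rangle\le1-\tfrac12\langle h+\tilde h,w\rangle=\delta_j/2.$$
In the same way, the $s'$-convexity of $E^*$ gives
$$\kappa_{s'}\,\big\langle\tilde h,(w^{1/2}-\tilde w^{1/2})^2\big\rangle\le1-\tfrac12\langle\tilde h,w+\tilde w\rangle=\delta_j/2.$$
Since
$$\psi-\sigma_j\psi=(h^{1/2}-\tilde h^{1/2})\,w^{1/2}+\tilde h^{1/2}\,(w^{1/2}-\tilde w^{1/2}),$$
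it follows that $\|\psi-\sigma_j\psi\|_{L^2(\Omega_n\times Z)}^2\le(\kappa_2^{-1}+\kappa_{s'}^{-1})\,\delta_j$. We finish by summing over $j$, because $\langle\Delta\psi,\psi\rangle=\frac14\sum_j\|\psi-\sigma_j\psi\|_{L^2(\Omega_n\times Z)}^2$ and $\langle\Delta h,w\rangle=\frac12\sum_j\delta_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Normalize $\|f\|=1$ and put $d=d_f(t)$ and $a_0=t/2$. We begin by choosing a probability measure on $\Omega_n\times Z$, which then stays fixed.

Let $h_u=P_u|P_{a_0}f|$ for $0\le u\le t/2$. The function $\rho(u)=\log\|h_u\|$ is Lipschitz and non-increasing. Moreover $\rho(0)\le0$, and $\rho(t/2)\ge-d$ because $h_{t/2}\ge|P_tf|$. Hence there is a point $u\in(0,t/2)$ at which $\rho$ is differentiable and
$$-\rho'(u)\le2d/t,\qquad \|h_u\|\ge e^{-d}.$$
Put $h=h_u/\|h_u\|$, and take $w\ge0$ in $E^*$ with $\|w\|_{E^*}=\langle h,w\rangle=1$. We have $\|h_v\|\ge\langle h_v,w\rangle$ for all $v$, with equality at $v=u$. The derivatives at $u$ therefore agree, that is, $\langle\Delta h,w\rangle=-\rho'(u)$. By Lemma \ref{lem:energy}, the function $\psi=\sqrt{hw}$ satisfies
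\begin{equation}\label{eq:D}
D:=\langle\Delta\psi,\psi\rangle\le C_s\,d/t.
\end{equation}
Let $\pi$ be the probability measure on $\Omega_n\times Z$ with density $hw$, and define
$$U(\tau,a)=\int\log\frac{h}{G(\tau,a)}\,d\pi,\qquad0\le a<\tau.$$

This integral is finite. Indeed, $\pi$ gives no mass to the set of $(x,z)$ with $f(\cdot,z)=0$. For the other $z$, both $h(\cdot,z)$ and $G(\tau,a)(\cdot,z)$ are bounded above and below by positive multiples of $\max_x|f(x,z)|$, uniformly in $z$. This holds because the heat operators are invertible and have strictly positive kernels at positive times.

We record four properties of $U$. By Jensen's inequality and \eqref{eq:Gnorm},
\begin{equation}\label{eq:U1}
U(\tau,a)\ge-\log\langle G(\tau,a),w\rangle\ge d_f(a)\ge0.
\end{equation}
Lemma \ref{lem:conv} gives $U(\tau,a)\ge(1-\theta)U(\tau,0)+\theta\,U(\tau,2a)$. As all the terms are non-negative,
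\begin{equation}\label{eq:U2}
U(\tau,2a)\le\frac{2\tau}{\tau-2a}\,U(\tau,a),\qquad0<2a<\tau.
\end{equation}
Next, $G(\tau',a)^2=P_{\tau'-\tau}\,G(\tau,a)^2$. Applying Lemma \ref{lem:DV} for each $z$ with $f(\cdot,z)\ne0$, and integrating in $z$, we find
\begin{equation}\label{eq:U3}
U(\tau',a)\le U(\tau,a)+\tfrac12D\,(\tau'-\tau),\qquad a<\tau\le\tau'.
\end{equation}
Finally, the Cauchy--Schwarz inequality gives $G(a_0+u,a_0)\ge h_u\ge e^{-d}h$, and so
\begin{equation}\label{eq:U4}
U(a_0+u,a_0)\le d.
\end{equation}

We now double the two parameters in turn. Let $J$ be the least positive integer with $2^Ja_0\ge T$, so that $2^Ja_0\le2T$ and $J\lesssim\La(T/t)$. For $0\le j\le J$ put
$$a_j=2^ja_0,\qquad\tau_j=4Ja_j,\qquad V_j=U(\tau_j,a_j)/a_j.$$
Since $\tau_0\ge a_0+u$, the estimates \eqref{eq:U3} and \eqref{eq:U4} give $V_0\le2d/t+2JD$. By \eqref{eq:U3} and \eqref{eq:U2},
$$U(\tau_{j+1},a_{j+1})\le U(\tau_j,2a_j)+\tfrac12D\tau_j\le2\Big(1+\frac1{2J-1}\Big)U(\tau_j,a_j)+2JDa_j.$$
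Dividing by $2a_j$ we get $V_{j+1}\le(1+1/J)V_j+JD$. Together with \eqref{eq:D} this yields
$$V_J\le e\,(V_0+J^2D)\le C_s\,J^2\,d/t.$$
By \eqref{eq:U1} we have $d_f(T)\le d_f(a_J)\le a_JV_J\le2TV_J$, and the theorem follows.
\end{proof}

\section{Sharp results for the spaces $L^q$}\label{sec:ex}

Here we show that the estimates of Section \ref{sec:gen} cannot be improved when the inner exponent is larger than the outer one. Unless stated otherwise, the constants in this section depend only on $p$ and $q$.

\begin{thm}\label{thm:ex}
Let $1<p<q<\infty$. Then, for all $k,N\ge1$ and $t>0$,
$$B_{p,\ell^q_N}(k)\le\frac{C\,k}{\La(\min(k,\log N))^2},\qquad
H_{p,\ell^q}(k,t)\ge\frac12\exp\Big(-\frac{C\,kt}{\La(1/t)^2}\Big).$$
\end{thm}

Combined with the previous section, this gives the main result of the paper.

\begin{cor}\label{cor:sharp}
The following two-sided estimates hold.
\begin{itemize}
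\item[(i)] Let $X$ be a $2$-convex Banach lattice and suppose that $2\le p<q_X<\infty$. Then, with constants depending only on $p$ and $X$,
$$B_{p,X}(k)\approx\frac k{\La(k)^2},\qquad 1+\log\frac1{H_{p,X}(k,t)}\approx1+\frac{kt}{\La(1/t)^2}.$$
In particular \eqref{eq:main} holds.
\item[(ii)] If $2<q<\infty$, then $B_{2,\ell^q_N}(k)\approx k/\La(\min(k,\log N))^2$.
\end{itemize}
\end{cor}

\begin{proof}
In (i) put $q=q_X$. Since $q>2$, the space $X$ is infinite-dimensional. The Maurey--Pisier theorem gives $B_{p,X}\le B_{p,\ell^q_N}$ for every $N$, as well as $H_{p,X}\ge H_{p,\ell^q}$. Now apply Theorem \ref{thm:ex} with $N\ge e^k$, and Corollary \ref{cor:tail}. Item (ii) follows from Theorem \ref{thm:ex} and Corollary \ref{cor:fin}.
\end{proof}

\begin{remark1}
The transfer of the examples did not use the lattice structure. Thus $B_{p,X}(k)\lesssim k/\La(k)^2$ for every infinite-dimensional Banach space $X$ with $1<p<q_X<\infty$.
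\end{remark1}

\begin{remark2}
For $X=\ell^2(\ell^q)$ with $2<q<\infty$, the conclusion of (i) holds for all $2\le p<\infty$. Indeed, given $f\colon\Omega_n\to\ell^q$, define $F\colon\Omega_n\to L^2(\Omega_n;\ell^q)$ by $F(x)=f(x\,\cdot)$. The target embeds isometrically in $X$, and $F$ has the same Walsh spectrum as $f$. At every point, the norms of $F$, $\Delta F$, and $P_tF$ equal the $L^2(\Omega_n;\ell^q)$ norms of $f$, $\Delta f$, and $P_tf$.
\end{remark2}

\begin{remark3}
Take $1<p<2=q$, and replace $f=(f_i)_{i\le N}$ by the scalar function $\sum_iy_if_i(x)$ on $\Omega_n\times\Omega_N$. Khintchine's inequality then gives $B_{p,\R}(k)\lesssim k/\La(k)^2$. This is a different proof, with an explicit rate, of the failure of the linear bound found in \cite{HI}. We do not claim that this rate is optimal for $p<2$.
\end{remark3}

Theorem \ref{thm:ex} will be deduced from the following family of examples.

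\begin{pro}\label{pro:ex}
Let $1<p<q<\infty$. There are constants $c_1\in(0,1]$, $C_1$, and $R_0\ge2$ with the following property. For $R\ge R_0$ the integer $k_R=\lfloor(c_1R\log R)^2\rfloor$ is at least $R^2$, and there exist $N\le e^{R^2}$, $n$, and a non-zero $f\in\mT_{k_R}(\ell^q_N)$ on $\Omega_n$ such that
$$\|\Delta f\|_{L^p(\Omega_n;\ell^q_N)}\le C_1R^2\,\|f\|_{L^p(\Omega_n;\ell^q_N)}.$$
\end{pro}

The construction takes place on the Gaussian line. For $R\ge2$ put
$$I=[R,R+1/R],\qquad N=\lfloor1/\gamma(I)\rfloor,\qquad\nu=N\gamma.$$
Then $1/2\le\nu(I)\le1$, and $N\le e^{R^2}$ when $R$ is large. In the variable $y=R(x-R)$ the interval $I$ becomes $[0,1]$, and
\begin{equation}\label{eq:nu}
d\nu=\kappa\,e^{-v(y)}\,dy,\qquad v(y)=y+\frac{y^2}{2R^2}.
\end{equation}
Here $\kappa=\kappa(R)\ge1/2$, since $v\ge0$ on $[0,1]$.

Let $Y=L^p(\nu)+L^q(\nu)$, with the norm $\|\varphi\|_Y=\inf\{\|\varphi_1\|_{L^p(\nu)}+\|\varphi_2\|_{L^q(\nu)}\colon\varphi=\varphi_1+\varphi_2\}$. Its dual is $L^{p'}(\nu)\cap L^{q'}(\nu)$, normed by the maximum of the two norms. The next lemma is an elementary case of the comparison between independent and disjoint functions of Johnson and Schechtman \cite{JS}.

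\begin{lem}\label{lem:JS}
For $\varphi\in Y$ let $\Phi(x_1,\ldots,x_N)=(\varphi(x_1),\ldots,\varphi(x_N))$. Then
$$e^{-1}\int_I|\varphi|\,d\nu\le\|\Phi\|_{L^p(\gamma_N;\ell^q_N)}\le\|\varphi\|_Y.$$
\end{lem}

\begin{proof}
As $p<q$, the norm in the middle is at most $\|\Phi\|_{L^r(\gamma_N;\ell^r_N)}=\|\varphi\|_{L^r(\nu)}$ for both $r=p$ and $r=q$. The upper bound follows by the triangle inequality. For the lower bound, let $A_i$ be the event that $x_i$ is the only coordinate which lies in $I$. These events are disjoint, so
$$\int\|\Phi\|_{\ell^q_N}\,d\gamma_N\ge\sum_i\int_{A_i}|\varphi(x_i)|\,d\gamma_N=(1-\gamma(I))^{N-1}\int_I|\varphi|\,d\nu.$$
It remains to note that $\gamma(I)\le1/N$ and $(1-1/N)^{N-1}\ge e^{-1}$.
\end{proof}

The main step is to show that polynomials in the unit ball of $Y^*$ are small on $I$, unless their degree is at least of order $R^2\log^2R$. We use the classical method of the logarithmic integral, see \cite{Koo}. The inequality $p<q$ is essential here.

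\begin{lem}\label{lem:key}
Let $R\ge2$ and $k\ge R^2$. If $Q$ is a polynomial of degree at most $k$ with $\|Q\|_{Y^*}\le1$, then
$$\sup_I|Q|\le\exp\big(-c\log R+C\sqrt k/R\big).$$
\end{lem}

\begin{proof}
We may assume that $Q\ne0$. Put $\tilde Q(y)=Q(R+y/R)$ and $M=R\sqrt k\ge R^2$. For $z\in\mathbb C$ and $\zeta\in\mathbb C\setminus\R$ we have
$$\frac1\pi\int_\R\frac{|\Ima\zeta|}{|y-\zeta|^2}\log|y-z|\,dy=\log\max(|\zeta-z|,|\zeta-\bar z|)\ge\log|\zeta-z|.$$
Factoring $\tilde Q$, we see that $\log|\tilde Q(\zeta)|$ is at most the Poisson integral of $\log|\tilde Q|$. We average this over the unit disc centred at $y_0\in[0,1]$. By subharmonicity,
\begin{equation}\label{eq:poisson}
\log|\tilde Q(y_0)|\le\int_\R K(y-y_0)\log|\tilde Q(y)|\,dy,\qquad
K(u)=\frac1{\pi^2}\int_{|\zeta|<1}\frac{|\Ima\zeta|}{|u-\zeta|^2}\,dA(\zeta),
\end{equation}
where $dA$ is the area measure. The kernel $K$ is even and $K(u)\approx(1+u^2)^{-1}$. We split the integral at $|y|=M$.

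Consider first $|y|\le M$. Put
$$b(y)=\big(|\tilde Q(y)|^{p'}+|\tilde Q(y)|^{q'}\big)e^{-v(y)}.$$
By \eqref{eq:nu} and the assumption on $Q$ we have $\int b\,dy\le4$. For $r\in\{p',q'\}$,
$$\log|\tilde Q|-\frac vr=\frac1r\log\big(|\tilde Q|^re^{-v}\big)\le b.$$
Let $\alpha=\frac12(\frac1{q'}+\frac1{p'})$ and $\beta=\frac12(\frac1{q'}-\frac1{p'})>0$, so that $\min(y/p',y/q')=\alpha y-\beta|y|$. Choosing the better value of $r$ at each point, we obtain
\begin{equation}\label{eq:kink}
\log|\tilde Q(y)|\le\alpha y-\beta|y|+\frac{y^2}{R^2}+b(y),\qquad y\in\R.
\end{equation}
We integrate the four terms against $K(y-y_0)$ over $[-M,M]$. The first contributes $O(1)$, because $uK(u)$ is odd and bounded and $K$ is integrable. The second contributes at most $-c\log M\le-c\log R$. The third contributes at most $CM/R^2=C\sqrt k/R$. The fourth contributes $O(1)$, because $K$ is bounded. Since $\sqrt k/R\ge1$, we arrive at
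\begin{equation}\label{eq:near}
\int_{|y|\le M}K(y-y_0)\log|\tilde Q(y)|\,dy\le-c\log R+C\sqrt k/R.
\end{equation}

For $|y|>M$ we use the bound on the degree. As $N\ge1$, we have $\|Q\|_{L^1(\gamma)}\le1$, and hence $\int_{-1}^1|Q(\sqrt k\,u)|\,du\le\sqrt{2\pi}\,e^{k/2}$. Expand $Q(\sqrt k\,u)$ in the Legendre polynomials $L_m$, $0\le m\le k$. These satisfy $\int_{-1}^1L_m^2=2/(2m+1)$ and $|L_m|\le1$ on $[-1,1]$, as well as $|L_m(u)|\le(2|u|)^m$ for $|u|\ge1$. It follows that
$$|Q(\sqrt k\,u)|\le\sqrt{2\pi}\,(k+1)^2e^{k/2}\big(2\max(1,|u|)\big)^k,\qquad u\in\R.$$
If $|y|>M$, then $|R+y/R|\le2|y|/R=2\sqrt k\,|y|/M$. Therefore $\log|\tilde Q(y)|\le Ck+k\log(|y|/M)$, and
\begin{equation}\label{eq:far}
\int_{|y|>M}K(y-y_0)\log|\tilde Q(y)|\,dy\le Ck\int_M^\infty\Big(1+\log\frac yM\Big)\frac{dy}{y^2}\le\frac{Ck}M=\frac{C\sqrt k}R.
\end{equation}
The lemma follows from \eqref{eq:poisson}, \eqref{eq:near}, and \eqref{eq:far}.
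\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:ex}]
Choose $c_1\in(0,1]$ so that $Cc_1\le c/2$, where $c$ and $C$ are the constants of Lemma \ref{lem:key}. For large $R$ we have $k_R\ge R^2$. The lemma then gives $\sup_I|Q|\le R^{-c/2}$ for every polynomial $Q$ of degree at most $k_R$ in the unit ball of $Y^*$.

Fix $\chi\in C_c^\infty((0,1))$ with $0\le\chi\le1$ and $\int\chi=1/2$, and put $g(x)=\chi(R(x-R))$. This function is supported in $I$. From \eqref{eq:nu} and $\nu(I)\le1$ we get
\begin{equation}\label{eq:g}
\frac1{20}\le\int_Ig\,d\nu\le1,\qquad\|g\|_Y\le1,\qquad\|\mL g\|_Y\le C_0R^2,
\end{equation}
with an absolute constant $C_0$.

Let $\mathcal H$ be the linear span of $\{\He_m\colon m\ge k_R\}$. If $Q\in Y^*$ annihilates $\mathcal H$, then $Q$ is a polynomial of degree less than $k_R$. Indeed, $Q\in L^{p'}(\gamma)$, and after subtracting its first $k_R$ Hermite terms we are left with a function which annihilates all polynomials, hence is zero. By the Hahn--Banach theorem,
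$$\dist_Y(g,\mathcal H)=\sup\Big\{\int gQ\,d\nu\colon\ \deg Q<k_R,\ \|Q\|_{Y^*}\le1\Big\}\le R^{-c/2}.$$
So for large $R$ there is $\varphi_0\in\mathcal H$ with $\|\varphi_0-g\|_Y\le1/100$.

To control $\mL\varphi_0$ we average over a short time. Put $t_0=(100\,C_0R^2)^{-1}$ and
$$\varphi=\frac1{t_0}\int_0^{t_0}e^{-t\mL}\varphi_0\,dt\in\mathcal H.$$
The operators $e^{-t\mL}$ are contractions on $L^p(\nu)$ and on $L^q(\nu)$, hence on $Y$. In particular $\|e^{-t\mL}g-g\|_Y\le t\|\mL g\|_Y$. By \eqref{eq:g} it follows that $\|\varphi-g\|_Y\le1/50$. Since $\nu(I)\le1$, the norm of $Y$ dominates that of $L^1(I,\nu)$. Therefore
$$\int_I|\varphi|\,d\nu\ge\frac1{20}-\frac1{50},\qquad\text{while}\qquad
\|\mL\varphi\|_Y=\frac{\|\varphi_0-e^{-t_0\mL}\varphi_0\|_Y}{t_0}\le\frac4{t_0}.$$

Now let $\Phi(x)=(\varphi(x_i))_{i\le N}$, so that $\mL\Phi(x)=(\mL\varphi(x_i))_{i\le N}$. This is an $\ell^q_N$-valued polynomial whose Hermite expansion contains only terms of degree at least $k_R$. By Lemma \ref{lem:JS} it is non-zero and
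$$\|\mL\Phi\|_{L^p(\gamma_N;\ell^q_N)}\le CR^2\,\|\Phi\|_{L^p(\gamma_N;\ell^q_N)}.$$
Lemma \ref{lem:CLT} of the appendix converts $\Phi$ into the required function on a cube, with $C_1=2C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
A single Walsh function of degree $k$ shows that $B_{p,X}(k)\le k$ and $H_{p,X}(k,t)\ge e^{-kt}$ for every non-zero $X$. So it suffices to prove the first estimate when $\min(k,\log N)\ge R_0^4$, and the second when $t\le(2C_1R_0^2)^{-1}$.

For the first estimate put $R=\min(k,\log N)^{1/4}$. Then $k_R\le R^4\le k$ and $e^{R^2}\le N$, so the function $f$ from Proposition \ref{pro:ex} may be regarded as $\ell^q_N$-valued. Let $m=\lceil k/k_R\rceil\le2k/k_R$. Replace each variable of $f$ by a product of $m$ new variables. This preserves the distribution of $f$ and multiplies the degree of every Walsh function by $m$. The new function thus belongs to $\mT_k(\ell^q_N)$, and
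$$B_{p,\ell^q_N}(k)\le C_1R^2m\lesssim\frac k{\log^2R}\approx\frac k{\La(\min(k,\log N))^2}.$$

For the second estimate put $R=(2C_1t)^{-1/2}$, and again take $f$ from Proposition \ref{pro:ex}. In $L^p(\Omega_n;\ell^q)$ we have
$$\|P_tf\|\ge\|f\|-t\|\Delta f\|\ge\tfrac12\|f\|.$$
With $m=\lceil k/k_R\rceil$ consider $F(x^1,\ldots,x^m)=f(x^1)\otimes\cdots\otimes f(x^m)$. This is a function on $\Omega_{nm}$ with values in a finite-dimensional $\ell^q$ space, and it lies in the $k$-th tail space. Both the $\ell^q$ norm and the $L^p$ norm are multiplicative on tensor products, and $P_t$ acts on each factor separately. Hence
$$H_{p,\ell^q}(k,t)\ge2^{-m}\ge\tfrac12\,e^{-k/k_R}.$$
Since $k_R\approx\La(1/t)^2/t$, the proof is complete.
\end{proof}

\appendix
\section{Appendix}

We include the passage from Gauss space to the cube used in Proposition \ref{pro:ex}. The argument is standard, see \cite{Bec} or \cite[Section 2]{HI}.

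\begin{lem}\label{lem:CLT}
Let $X$ be a Banach space and $1\le p<\infty$. Let
$$\Phi(x)=\sum_{|\alpha|\ge k}c_\alpha\prod_{i=1}^N\He_{\alpha_i}(x_i)$$
be a finite sum with coefficients $c_\alpha\in X$. Then there are functions $f_n\in\mT_k(X)$ on $\Omega_{nN}$ such that, as $n\to\infty$,
$$\|f_n\|_{L^p(\Omega_{nN};X)}\to\|\Phi\|_{L^p(\gamma_N;X)},\qquad\|\Delta f_n\|_{L^p(\Omega_{nN};X)}\to\|\mL\Phi\|_{L^p(\gamma_N;X)}.$$
\end{lem}

\begin{proof}
On $\Omega_n$ put $\xi_n=n^{-1/2}\sum_jx_j$ and $K_{m,n}=m!\,n^{-m/2}\sum_{|S|=m}W_S$. Then $\Delta K_{m,n}=mK_{m,n}$. Moreover $K_{0,n}=1$, $K_{1,n}=\xi_n$, and
$$K_{m+1,n}=\xi_nK_{m,n}-m\,\frac{n-m+1}n\,K_{m-1,n},\qquad1\le m<n.$$
Thus $K_{m,n}$ is a polynomial in $\xi_n$ of degree $m$, whose coefficients tend to those of $\He_m$. For $x^1,\ldots,x^N\in\Omega_n$ define
$$f_n(x^1,\ldots,x^N)=\sum_{|\alpha|\ge k}c_\alpha\prod_{i=1}^NK_{\alpha_i,n}(x^i).$$
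Then $f_n\in\mT_k(X)$, and $\Delta f_n$ is obtained from $\mL\Phi$ in the same way as $f_n$ is from $\Phi$. By the central limit theorem, the law of $(\xi_n(x^1),\ldots,\xi_n(x^N))$ tends to $\gamma_N$. By Khintchine's inequality each moment of $\xi_n$ is bounded in $n$. So $\|f_n\|_X^p$ and $\|\Delta f_n\|_X^p$ converge in law and are uniformly integrable, which proves the lemma.
\end{proof}

\end{document}
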